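\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\J{\mathbb J}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde{\mathbb S}}
\newcommand\tn{\tilde n}
\newcommand\vp{\varpi}
\newcommand\tp{\mathrm{top}}
\newcommand\reg{\mathrm{reg}}
\newcommand\ad{\mathrm{ad}}
\newcommand\ii{\mathrm i}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
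\title{Regular loci of affine Springer fibers via Steinberg's cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shimada's theorem that, for split groups, the regular locus of an affine Springer fiber at very special parahoric level is a single orbit of the centralizer.
The proof conjugates elements with regular reduction directly into Steinberg's cross-section over the local field.
Chi's conjecture on the top-dimensional components of affine Lusztig varieties follows.
\end{abstract}

\section{Introduction}
\label{introduction}

Fix an algebraically closed field $k$.
The field $L$ is either $k((\vp))$ or, in positive characteristic, the fraction field of the ring of Witt vectors of $k$.
In both cases $\cO$ is its ring of integers, $\vp$ is a uniformizer and $\bar L$ is an algebraic closure.
Consider a split connected reductive group $G$ over $\cO$, together with a split maximal torus $T$ and a Borel subgroup containing it.
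Denote by $N$ the normalizer of $T$ and by $W_0$ the Weyl group.
Our standing hypothesis is that $\sharp W_0$ is invertible in $k$.

Set $K=G(\cO)$, and let $I\subset K$ be the Iwahori subgroup of \cite[\S1.1]{He25}.
The group $\tW=N(L)/T(\cO)$ contains the affine Weyl group $W_a$, whose set of simple reflections relative to $I$ is denoted by $\tS$.
Fix $\tau\in\tW$ of length zero, and use the same letter for a lift to $N(L)$.
Among the $\tau$-stable subsets $J\subset\tS$ that generate a finite group $W_J$, those for which the longest element of $W_J$ is as long as possible are called {\it very special} \cite[\S3.1]{He25}.
We fix a very special $J$, with parahoric subgroup $P=IW_JI$ and reductive quotient $\overline P$.

The element $\tau$ induces an automorphism $\bar\tau$ of $\overline P$, and $\overline P$ acts on itself by $g\cdot p=gp\bar\tau(g)^{-1}$.
We say that $p\tau\in P\tau$ has {\it regular reduction} if the stabilizer of the image of $p$ in $\overline P$ has the smallest possible dimension.
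A regular semisimple element $\gamma\in G(L)$ has an {\it affine Springer fiber} and a {\it regular locus}, namely
\begin{align*}
Y_\tau(\gamma)&=\{gP\in G(L)/P\mid g^{-1}\gamma g\in P\tau\},\\
Y_\tau^{\reg}(\gamma)&=\{gP\in Y_\tau(\gamma)\mid g^{-1}\gamma g\text{ has regular reduction}\}.
\end{align*}
Both are stable under left translation by $Z_G(\gamma)(L)$.

The following theorem is due to Shimada \cite[Theorem 1.1]{Shi26}.
The case $P\tau=K$ had been treated by Chi \cite{Chi22,Chi26}, after Ng\^o \cite[Lemma 3.3.1]{Ngo10} for Lie algebras.

\begin{theo}[Theorem \ref{conjugacy}]\label{main-transitivity}
For every regular semisimple $\gamma\in P\tau$, the $k$-points of $Y_\tau^{\reg}(\gamma)$ form one orbit under $Z_G(\gamma)(L)$.
\end{theo}

The proof in \cite{Shi26} makes the level hyperspecial over a ramified extension of $L$, solves the conjugacy problem over $k$ with Steinberg's cross-section, and then lifts and descends the solution.
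This requires tame descent for parahoric group schemes, the adjoint quotient over $\cO$, the smoothness of the conjugation morphism on the regular locus, and an equivariant Hensel lemma.

We need none of these, because we use the cross-section over $L$.
The coset $P\tau$ contains an element $n\in N(L)$ lifting a Coxeter element (Proposition \ref{coxeter}).
A direct computation with root groups moves any element with regular reduction into a cross-section through such an $n$, by conjugation inside $P$ (Proposition \ref{slice}).
Since the cross-section meets a conjugacy class at most once, the theorem follows.
The model is the reduction of a cyclic matrix in $\mathrm{GL}_r(\cO)$ to its companion matrix.

Theorem \ref{main-transitivity} was the missing step in the proof of Chi's conjecture.
The conjecture concerns the {\it affine Lusztig varieties}
$$
Y_\mu(\gamma)=\{gK\in G(L)/K\mid g^{-1}\gamma g\in K\vp^\mu K\}
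$$
of Kottwitz and Viehmann \cite{KV12}, where $\mu\in X_*(T)$ is dominant.
These are reduced schemes, or perfect schemes in mixed characteristic.
Let $\Sigma^{\tp}$ stand for the set of irreducible components of maximal dimension, and $V_\mu(\lambda)$ for the $\lambda$-weight space in the irreducible representation $V_\mu$ of the complex dual group with highest weight $\mu$.

\begin{theo}[Theorem \ref{count}]\label{main}
If $\gamma\in G(L)$ is regular semisimple and $Y_\mu(\gamma)$ is nonempty, then $Z_G(\gamma)^\circ(L)$ has exactly $\dim V_\mu(\lambda_\gamma)$ orbits on $\Sigma^{\tp}(Y_\mu(\gamma))$.
Here $\lambda_\gamma$ is the weight defined in \S\ref{adlv}.
\end{theo}

This is \cite[Conjecture 3.9.8]{Chi22}.
It was established by Chi for split $\gamma$ in equal characteristic, by He \cite[Theorem 3.7]{He25} for integral Newton points, and by Shimada \cite[Theorem 1.2]{Shi26} in general.
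Our simplification lies entirely in Theorem \ref{main-transitivity}.
The passage from it to Theorem \ref{main} is that of He and Shimada, and we include it in \S\ref{proof-main} for completeness.

Several ideas below come from earlier work.
Over $k$, the combination of a Coxeter element, He's result on regular classes and Steinberg's cross-section appears in \cite[Proposition 2.1]{Shi26}.
Step 1 in the proof of Proposition \ref{slice} is an integral form of the surjectivity in \cite[Proposition 8.9]{Ste65}; see \cite{HL12} for generalizations and \cite{Iva,IN,Nie23} for Frobenius-twisted versions in loop groups.
Ordering roots by means of invariant planes is a device used in \cite{Sev11,NTY}.
Proposition \ref{coxeter} can be deduced from \cite[Proposition 3.4.4]{HZZ}, as in \cite[Lemma 2.6]{Shi26}.
We prove it directly and uniformly, using the classical Sturm--Hurwitz argument on sign changes.

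\section{Proof of Theorem \ref{main-transitivity}}
\label{proof-transitivity}

Let $\Phi$ be the root system of $G$, and let $\iota\colon H\to G$ be the simply connected cover of the derived group, with maximal torus $T_H$ over $T$.
The group $\tW$ acts on the apartment $\cA=X_*(T_H)_\R$, and the linear part of an element is its image in $W_0$.
Let $\fa\subset\cA$ be the alcove of $I$, and let $v$ be the barycenter of the facet of $P$.
Then $v$ is fixed by $W_J$ and by $\tau$.

\subsection{Coxeter elements}
\label{coxeter-subsection}

In this subsection $\Phi$ is irreducible, of rank $r$ and Coxeter number $h=\sharp\Phi/r$.
Put $\phi=2\pi/h$.
A {\it Coxeter element} is a product of all the simple reflections of some positive system, each taken once.
The next lemma is classical; see \cite[V, \S6.2]{Bou68}, \cite[\S\S8--9]{Kos59} and \cite[Theorems 3.4 and 4.2]{Spr74}.

\begin{lemm}\label{classical}
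Let $c\in W_0$.
\begin{enumerate}[(i)]
\item Each eigenvalue of $c$ is a root of unity of order at most $h$.
\item $c$ is a Coxeter element if and only if $e^{\ii\phi}$ is an eigenvalue of $c$.
\item If so, then $c$ has order $h$, the number $1$ is not an eigenvalue, and there is $z\in X_*(T_H)_{\mathbb C}$ with $\langle c\alpha,z\rangle=e^{\ii\phi}\langle\alpha,z\rangle\ne0$ for all $\alpha\in\Phi$.
\end{enumerate}
\end{lemm}

For $c\in W_0$, a $c$-stable subset $\Psi\subset\Phi$ and a real vector $y$ on which no root in $\Psi$ vanishes, we set
$$
\inv_y(c,\Psi)=\sharp\{\alpha\in\Psi\mid\langle\alpha,y\rangle>0>\langle c\alpha,y\rangle\}.
$$

Suppose that $c$ is a Coxeter element, and choose $z$ as in (iii).
Let $\Phi[\theta,\theta')$ be the set of roots $\alpha$ such that the argument of $\langle\alpha,z\rangle$ lies in $[\theta,\theta')$ modulo $2\pi$.
Then $\Phi^+=\Phi[0,\pi)$ is a positive system, and
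\begin{equation}\label{rotation}
c\,\Phi[\theta,\theta')=\Phi[\theta+\phi,\theta'+\phi),\qquad \Phi^+\cap c(-\Phi^+)=\Phi[0,\phi).
\end{equation}
Each $c$-orbit of roots has $h$ elements, exactly one of which lies in $\Phi[\pi-\phi,\pi)$.
Therefore
\begin{equation}\label{one-inversion}
\sharp\Psi=h\cdot\inv_y(c,\Psi)\quad\text{if $y$ is positive on $\Phi^+$.}
\end{equation}
Taking $\Psi=\Phi$, we see that $c$ has length $r$ relative to $\Phi^+$.
As $c$ fixes no nonzero vector, every simple reflection of $\Phi^+$ occurs in it.
Thus $c$ is a Coxeter element for this particular positive system.

The following is a converse to \eqref{one-inversion}.

\begin{lemm}\label{signs}
Let $c\in W_0$ fix no nonzero vector.
If $\sharp\Psi\ge h\cdot\inv_y(c,\Psi)$ for some $y$ and some nonempty $c$-stable $\Psi$, then $c$ is a Coxeter element.
\end{lemm}

\begin{proof}
Both sides are additive in $\Psi$, so we may assume that $\Psi$ is the orbit of one root $\alpha$.
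Put $e=\sharp\Psi$ and $d=\inv_y(c,\Psi)$.
The $e$-periodic sequence $b_j=\langle c^j\alpha,y\rangle$ satisfies $b_jb_{j+1}<0$ for exactly $2d$ indices $j_1,\dots,j_{2d}$ in $\{0,\dots,e-1\}$.
The function
$$
f(j)=\prod_{l=1}^{2d}\sin\frac{\pi(j-j_l-\frac12)}{e}
$$
changes sign at the same places, whence $\sum_{j=0}^{e-1}f(j)b_j\ne0$.
Now $f$ is a linear combination of the functions $j\mapsto\zeta^{-j}$, where $\zeta=\exp(2\pi\ii l/e)$ with $l\in\Z$ and $|l|\le d$.
For one such $\zeta$, the vector $\sum_{j=0}^{e-1}\zeta^{-j}c^j\alpha$ is therefore nonzero, and it is an eigenvector of $c$ with eigenvalue $\zeta$.
We have $\zeta\ne1$ and $|l|/e\le1/h$.
Lemma \ref{classical}(i) forces $\zeta=\exp(\pm\ii\phi)$, and Lemma \ref{classical}(ii) applies since $c$ is real.
\end{proof}

\begin{prop}\label{coxeter}
Some element of $W_J\tau$ has a Coxeter element as its linear part.
\end{prop}

\begin{proof}
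Let $m+1$ be the number of $\tau$-orbits in $\tS$.
Since $\tau$ permutes the vertices of the simplex $\fa$, its fixed locus in $\cA$ has dimension $m$.
For $p\in\cA$, put $\Phi_p=\{\alpha\in\Phi\mid\langle\alpha,p\rangle\in\Z\}$.
Suppose that $x\in W_a\tau$ has linear part $c$ and fixes a point $p\in\bar\fa$.
Every wall separating $\fa$ from $x^{-1}\fa$ passes through $p$, so
\begin{equation}\label{length}
\ell(x)=\inv_y(c,\Phi_p)\quad\text{whenever }p+y\in\fa.
\end{equation}

We first show that $\sharp\Phi_v\ge hm$.
Choose $x'\in W_a\tau$ whose linear part $c'$ is a Coxeter element, and let $v'$ be its unique fixed point.
Choose a small vector $y'$ that is positive on the system $\Phi^+$ attached above to $c'$.
After conjugating all these data by $W_a$, we have $v'+y'\in\fa$ and $v'\in\bar\fa$.
The points $v'$ and $\tau v'$ of $\bar\fa$ are $W_a$-conjugate, hence equal.
So the simple reflections fixing $v'$ form a $\tau$-stable set, and they generate the Weyl group of $\Phi_{v'}$.
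Since $J$ is very special, \eqref{one-inversion} and \eqref{length} give
$$
\sharp\Phi_v\ge\sharp\Phi_{v'}=h\,\ell(x')\ge hm.
$$
The last inequality holds because $c'$ has no nonzero fixed vector, whereas multiplying by a reflection lowers the dimension of the fixed space by at most one.
If $m=0$, then $v'=v$, so $x'\in W_J\tau$ and we are done.

Let $m>0$.
By maximality, $\tS\setminus J$ is one $\tau$-orbit.
Pick representatives $s_1,\dots,s_m$ of the $\tau$-orbits in $J$, and let $c$ be the linear part of $x=s_1\cdots s_m\tau$.
We check that $v$ is the only fixed point of $x$.
Take $v$ as the origin, and let $\alpha_j^\vee$ be the simple coroot of $\Phi_v$ corresponding to $s_j$.
If $x\xi=\xi$, then
$$
\xi-\tau\xi=\xi-s_m\cdots s_1\xi=\sum_{j=1}^m t_j\alpha_j^\vee,\qquad t_j=\langle\alpha_j,s_{j-1}\cdots s_1\xi\rangle.
$$
Averaging over the powers of $\tau$ kills the left side, while the averages of the $\alpha_j^\vee$ are linearly independent.
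Hence all $t_j$ vanish, and $\xi$ is fixed by $s_1,\dots,s_m$ and $\tau$, thus also by $W_J$.
So $\xi$ is a $\tau$-fixed point in the affine span of the facet of $P$.
As $\tau$ is transitive on the vertices of this facet, $\xi=v$.

Finally $\sharp\Phi_v\ge hm=h\,\ell(x)$.
By \eqref{length} and Lemma \ref{signs}, $c$ is a Coxeter element.
\end{proof}

\subsection{Steinberg's cross-section}
\label{slice-subsection}

Now let $\Phi$ be arbitrary.
The element $\tau$ preserves each connected component of $\tS$, and $J$ is very special in each of them.
Applying \S\ref{coxeter-subsection} to every component, we obtain $x\in W_J\tau$ with linear part a Coxeter element $c$, and a positive system $\Phi^+$ adapted to $c$.
Let $U$ and $U^-$ be the maximal unipotent subgroups of $H$ with roots $\Phi^+$ and $-\Phi^+$.

Let $Q=\iota^{-1}(P)\subset H(L)$ be the parahoric subgroup at $v$, and $Q_1$ its pro-unipotent radical.
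Let $n\in N(L)$ be any lift of $x$, and let $\tn\in H(\bar L)$ have the same image as $n$ in the adjoint group.
Then $\tn$ normalizes $H(L)$ and $Q$.
We put
$$
\cI=Q_1\,(U(L)\cap Q)\,T_H(\cO),\qquad S=(U\cap\tn U^-\tn^{-1})(L)\cap Q.
$$
Thus $\cI$ is an Iwahori subgroup contained in $Q$.

Since $c$ is a Coxeter element for $\Phi^+$, we can write $\tn=\dot s_1\cdots\dot s_r$ with lifts $\dot s_j\in H(\bar L)$ of the simple reflections.
If $U_{\alpha_j}$ denote the corresponding simple root groups, then
$$
(U\cap\tn U^-\tn^{-1})\,\tn=U_{\alpha_1}\dot s_1\cdots U_{\alpha_r}\dot s_r.
$$
This is Steinberg's cross-section.
As $H$ is simply connected, it meets each conjugacy class of $H(\bar L)$ at most once \cite[Theorem 1.4]{Ste65}.
In particular, so does its subset $S\tn$.

\begin{prop}\label{slice}
Every element of $\cI\tn$ is conjugate under $\cI$ to an element of $S\tn$.
\end{prop}

\begin{proof}
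Everything is a product over the almost simple factors of $H$, so we may assume that $\Phi$ is irreducible.
For $0<\theta'-\theta\le\pi$, the set $\Phi[\theta,\theta')$ is the set of roots of a unipotent subgroup of $H$.
Let $U[\theta,\theta')$ be the group of its points in $Q$.
By \eqref{rotation}, we have $S=U[0,\phi)$, and conjugation by $\tn$ shifts intervals by $\phi$.

Let $Q\supset Q_1\supset Q_2\supset\cdots$ be the distinct terms of the Moy--Prasad filtration at $v$.
We use the following standard properties \cite{MP94,KP23}.
Each $Q_j$ is normalized by $Q$ and $\tn$, and $Q=\varprojlim Q/Q_j$.
The groups $U[\theta,\theta')$ and $U[\theta,\theta')\cap Q_j$ are the products, in any order, of their intersections with the root groups.
For $j\ge1$, the quotient $Q_j/Q_{j+1}$ is abelian, and is generated by the images of the intersections of $Q_j$ with the root groups and with $T_H(L)$.
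The last image is either $0$ or $X_*(T_H)\otimes k$.

\smallskip
{\it Step 1: every element of $\cI\tn$ is $\cI$-conjugate into $Q_1S\tn$.}
The endomorphism $t\mapsto t\,c(t)^{-1}$ of $T_H(k)$ is surjective, because $1$ is not an eigenvalue of $c$.
Conjugation by $T_H(\cO)$ therefore moves our element into $Q_1U[0,\pi)\tn$.
For $\phi<\theta\le\pi$ we have
$$
Q_1U[0,\theta)\,\tn=Q_1S\,U[\phi,\theta)\,\tn=Q_1S\,\tn\,U[0,\theta-\phi).
$$
Conjugating the last factor to the front replaces $\theta$ by $\max(\theta-\phi,\phi)$.
After finitely many repetitions we reach $\theta=\phi$.

\smallskip
{\it Step 2: a linear statement.}
Fix $j\ge1$ and $a=s\tn$ with $s\in S$.
Write $\fg=Q_j/Q_{j+1}$ additively, and let $a$, $s$ and $\tn$ act on it by conjugation.
Denote by $\fg[\theta,\theta')$ and $\ft$ the images of $U[\theta,\theta')\cap Q_j$ and $T_H(L)\cap Q_j$, and put $\fs=\fg[0,\phi)$.
We claim that
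\begin{equation}\label{transversal}
\fg=(1-a)\fg+\fs.
\end{equation}
Call the right side $\fm$.
An element $X$ lies in $\fm$ if and only if $aX$ does.
Note also that $s$ preserves $\fg[\theta,\theta')$ whenever $[\theta,\theta')\supset[0,\phi)$, since then $s\in U[\theta,\theta')$.

For $0<\theta\le\phi$, both $\fg[0,\theta)$ and $a\,\fg[-\theta,0)$ lie in $\fs$.
For $\phi<\theta\le\pi$, we have
\begin{align*}
\fg[0,\theta)&=s\bigl(\fs+\fg[\phi,\theta)\bigr)=\fs+a\,\fg[0,\theta-\phi),\\
a\,\fg[-\theta,0)&=s\,\fg[\phi-\theta,\phi)=\fs+\fg[\phi-\theta,0).
\end{align*}
By induction on $\lceil\theta/\phi\rceil$, the group $\fm$ contains $\fg[0,\pi)$ and $\fg[-\pi,0)$.

Since $T_H(\cO)$ normalizes $S$, we have $aX\in cX+\fs$ for $X\in\ft$.
Hence $\fm\supset(1-c)\ft$.
Now $1+c+\dots+c^{h-1}=0$, and $h$ divides $\sharp W_0$, which is invertible in $k$.
So $1-c$ is bijective on $\ft$, and \eqref{transversal} follows.

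\smallskip
{\it Step 3: approximation.}
Consider an element $qa$ with $q\in Q_j$, $j\ge1$, and $a\in S\tn$.
For $g\in Q_j$ we have
$$
g^{-1}(qa)g=(g^{-1}q\cdot aga^{-1})\,a,
$$
and the class of the first factor in $\fg$ is $\bar q-(1-a)\bar g$.
By \eqref{transversal}, we can choose $g$ so that this class lies in $\fs$.
Then $g^{-1}(qa)g\in Q_{j+1}(S\cap Q_j)a\subset Q_{j+1}S\tn$.
Starting from Step 1, we do this for $j=1,2,\dots$.
The product of the conjugating elements converges in $Q_1$.
As $S$ is closed, the limit conjugates our element into $S\tn$.
\end{proof}

\subsection{The regular locus}
\label{regular-subsection}

We quote two results of He.
\begin{enumerate}[(a)]
\item In a connected reductive group over $k$ with an automorphism $\delta$ preserving a Borel pair, a regular $\delta$-conjugacy class meets every Bruhat cell (\cite[\S5.5(a)]{HeALV}; see also \cite[Lemma 2.1]{HeLa}).
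For $\overline P$ and $\bar\tau$, this says that an element of $P\tau$ with regular reduction is $P$-conjugate into $Ix'I$, for each $x'\in W_J\tau$.
\item If $\gamma\in P\tau$ is regular semisimple, then $Y^{\reg}_\tau(\gamma)\ne\varnothing$ \cite[Theorem 3.1(2)]{HeALV}.
\end{enumerate}

\begin{theo}\label{conjugacy}
Two elements of $P\tau$ with regular reduction that are conjugate under $G(L)$ are conjugate under $P$.
For regular semisimple $\gamma\in P\tau$, the $k$-points of $Y_\tau^{\reg}(\gamma)$ form one $Z_G(\gamma)(L)$-orbit.
\end{theo}

\begin{proof}
Let $\gamma_1,\gamma_2$ be the two elements.
The group $I'=\iota(\cI)T(\cO)$ is an Iwahori subgroup of $P$ with $\iota^{-1}(I')=\cI$.
It contains $T(\cO)$, so $I'=wIw^{-1}$ for some $w\in W_J$.
By (a) with $x'=w^{-1}xw$, each $\gamma_j$ is $P$-conjugate into $I'nI'$, and hence into $I'n$.
We may thus assume that $\gamma_1,\gamma_2\in I'n$.
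Changing the lift $n$ by an element of $T(\cO)$, and choosing $\tn$ accordingly, we may also assume that $\gamma_1=\iota(q_1)n$ with $q_1\in\cI$.

Write $\gamma_2=g\gamma_1g^{-1}$ with $g\in G(L)$.
The commutator map of $H$ factors through the adjoint group, and so gives a morphism $\{\ ,\ \}\colon G\times G\to H$ over $L$ lifting the commutator map of $G$.
Put $q_2=\{g,\gamma_1\}\,q_1\in H(L)$.
Then $\iota(q_2)n=\gamma_2$, so $q_2\in\cI$.
If $\tilde g\in H(\bar L)$ has the same adjoint image as $g$, then $\{g,\gamma_1\}$ is the commutator of $\tilde g$ and $q_1\tn$.
Hence $q_2\tn=\tilde g(q_1\tn)\tilde g^{-1}$.

By Proposition \ref{slice}, both $q_1\tn$ and $q_2\tn$ are $\cI$-conjugate to elements of $S\tn$.
These two elements are conjugate in $H(\bar L)$, so they coincide by Steinberg's theorem.
Thus $q(q_1\tn)q^{-1}=q_2\tn$ for some $q\in\cI$.
As $\iota(\tn)n^{-1}$ is central, $\iota(q)\in P$ conjugates $\gamma_1$ to $\gamma_2$.

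For the second assertion, the regular locus is nonempty by (b).
Given two points $g_1P$ and $g_2P$ in it, the first assertion provides $p\in P$ with $p\,g_1^{-1}\gamma g_1\,p^{-1}=g_2^{-1}\gamma g_2$.
The element $g_2pg_1^{-1}$ centralizes $\gamma$ and sends the first point to the second.
\end{proof}

\begin{rema}
The proof of Proposition \ref{slice} uses the hypothesis on $k$ only to invert $1-c$ on $X_*(T_H)\otimes k$.
Since $\det(1-c)=\sharp\pi_1(G^{\ad})$, it would suffice there that this smaller number be invertible in $k$.
\end{rema}

\section{Proof of Theorem \ref{main}}
\label{proof-main}

This section follows \cite[\S3]{He25} and \cite[\S3]{Shi26}.
Fix a regular semisimple $\gamma\in G(L)$, with Kottwitz invariant $\kappa(\gamma)\in\pi_1(G)$ and dominant Newton point $\nu_\gamma$ (see \cite{KV12}).
The relation $\lambda\le\nu$ means that $\nu-\lambda$ lies in the cone spanned by the positive coroots of the Borel subgroup fixed in \S\ref{introduction}.

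\subsection{Affine Deligne--Lusztig varieties}
\label{adlv}

Let $G'$ be the split group over $\F_q[[\vp]]$ with the based root datum of $G$.
Put $L'=\overline{\F}_q((\vp))$ and $K'=G'(\overline{\F}_q[[\vp]])$, and let $\sigma$ be the Frobenius.
There is a unique $\sigma$-conjugacy class $[b]\subset G'(L')$ with invariants $\kappa(\gamma)$ and $\nu_\gamma$ \cite[\S1.2]{He25}.
The $\sigma$-centralizer $\J_b$ of $b$ acts on
$$
X_\mu(b)=\{gK'\in G'(L')/K'\mid g^{-1}b\sigma(g)\in K'\vp^\mu K'\}.
$$
This variety is nonempty exactly when $\kappa(\vp^\mu)=\kappa(\gamma)$ and $\nu_\gamma\le\mu$ \cite{RR96,Gas10}.

Let $\lambda_b$ be the largest cocharacter $\lambda\le\nu_\gamma$ with $\kappa(\vp^\lambda)=\kappa(\gamma)$ \cite[Lemma/Definition 2.1]{HV18}.
The Chen--Zhu conjecture, proved by Nie \cite{Nie22} and Zhou--Zhu \cite{ZZ20}, states that for every dominant $\mu$,
\begin{equation}\label{chen-zhu}
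\sharp\bigl(\J_b\backslash\Sigma^{\tp}(X_\mu(b))\bigr)=\dim V_\mu(\lambda_b).
\end{equation}

Chi's weight $\lambda_\gamma$ is the smallest dominant cocharacter $\lambda\ge\nu_\gamma$ with $\kappa(\vp^\lambda)=\kappa(\gamma)$.
By \eqref{chen-zhu} and the nonemptiness criterion, these conditions on a dominant $\lambda$ amount to $V_\lambda(\lambda_b)\ne0$.
So $\lambda_\gamma$ is the dominant $W_0$-conjugate of $\lambda_b$, and $\dim V_\mu(\lambda_b)=\dim V_\mu(\lambda_\gamma)$.

\subsection{Affine Lusztig varieties}

We collect He's comparison results in the form needed here.

\begin{prop}[He]\label{comparison}
Assume that $Y_\mu(\gamma)\ne\varnothing$.
There is a finite set $\cR$ with the following data attached to each $p\in\cR$: a Levi subgroup $M_p\supset T$, a length-zero element $\tau_p$ for $M_p$, a $\tau_p$-stable standard parahoric subgroup $P_p\subset M_p(L)$, and a $G(L)$-conjugate $\gamma_p\in P_p\tau_p$ of $\gamma$.
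If $Y_p\subset M_p(L)/P_p$ denotes the affine Springer fiber of $\gamma_p$ and $Z_p=Z_{M_p}(\gamma_p)(L)$, then:
\begin{enumerate}[(i)]
\item $\sharp\bigl(\J_b\backslash\Sigma^{\tp}(X_\mu(b))\bigr)=\sharp\cR$;
\item $\sharp\bigl(Z_G(\gamma)(L)\backslash\Sigma^{\tp}(Y_\mu(\gamma))\bigr)=\sum_{p\in\cR}\sharp\bigl(Z_p\backslash\Sigma^{\tp}(Y_p)\bigr)$;
\item each $P_p$ is very special;
\item the regular locus $Y_p^{\reg}$ is open and meets every member of $\Sigma^{\tp}(Y_p)$.
\end{enumerate}
\end{prop}

Here $\cR$ is the set of paths in a reduction tree of $w_0\vp^\mu$ that belong to $[b]$ and contribute in top dimension, where $w_0\in W_0$ is the longest element.
At Iwahori level, (i) and (ii) are \cite[Proposition 2.5 and Theorem 2.8]{He25}, combined with the comparison of dimensions \cite[Theorem 6.7]{HeALV}.
The top-dimensional components for $w_0\vp^\mu$ correspond equivariantly to those for $\mu$, by \cite[Proposition 2.4.10]{HZZ} and the proof of \cite[Theorem 3.7]{He25}.
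Part (iii) is \cite[Proposition 3.1]{He25}, and (iv) is shown in the proof of \cite[Proposition 2.7]{He25}.
None of these statements requires $\nu_\gamma$ to be integral.

\begin{theo}\label{count}
If $Y_\mu(\gamma)\ne\varnothing$, then each of the groups $Z_G(\gamma)(L)$ and $Z_G(\gamma)^\circ(L)$ has exactly $\dim V_\mu(\lambda_\gamma)$ orbits on $\Sigma^{\tp}(Y_\mu(\gamma))$.
\end{theo}

\begin{proof}
Let $p\in\cR$ and $C,C'\in\Sigma^{\tp}(Y_p)$.
The scheme $Y_p$ is locally of finite type, or perfectly so in mixed characteristic (cf.\ \cite[Theorem 6.10]{Chi26}).
By (iv), we can therefore find a $k$-point $y\in C\cap Y_p^{\reg}$ lying on no other component, and a $k$-point $y'\in C'\cap Y_p^{\reg}$.
By (iii), Theorem \ref{conjugacy} applies to $M_p$ and gives $g\in Z_p$ with $gy'=y$.
Then $gC'=C$.
Hence every term of the sum in (ii) equals $1$.
Together with (i) and \eqref{chen-zhu}, this proves the assertion for $Z_G(\gamma)(L)$.

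For the identity component, take a central extension $G_1\to G$ by a split torus $D$, such that $G_1$ has simply connected derived group.
It is surjective on $L$-points.
Lift $\gamma$ to $\gamma_1$, and lift $\mu$ to the unique $\mu_1$ with $\kappa(\vp^{\mu_1})=\kappa(\gamma_1)$.
The centralizer of $\gamma_1$ is connected, so it is the maximal torus lying over $Z_G(\gamma)^\circ$.
Its group of $L$-points contains $D(L)$ and maps onto $Z_G(\gamma)^\circ(L)$.

Under the map of affine Grassmannians, the inverse image of $Y_\mu(\gamma)$ is $Y_{\mu_1}(\gamma_1)$.
This map sends each connected component homeomorphically onto a connected component \cite[Proposition 3.1]{HV18}, and $D(L)$ is transitive on the components with a given image.
So the orbits of $Z_G(\gamma)^\circ(L)$ on $\Sigma^{\tp}(Y_\mu(\gamma))$ are in bijection with those of $Z_{G_1}(\gamma_1)(L)$ on $\Sigma^{\tp}(Y_{\mu_1}(\gamma_1))$.
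By the first part, their number is $\dim V_{\mu_1}(\lambda_{\gamma_1})$.
This equals $\dim V_\mu(\lambda_\gamma)$, since the two dual groups have the same derived group and $\lambda_{\gamma_1}$ lifts $\lambda_\gamma$.
\end{proof}

\end{document}
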